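\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}

\title{Strongly regular graphs with the same homomorphism counts from all graphs on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that for every surface there are arbitrarily many pairwise non-isomorphic strongly regular graphs with the same homomorphism counts from all graphs embeddable in that surface. For the sphere this means that the graphs are quantum isomorphic, and in this case we obtain $2^{(1-o(1))\sqrt n}$ graphs on $n=4^d$ vertices. We also extend Schmidt's quantum isomorphic pair on $120$ vertices to an infinite family. The construction for surfaces yields, in addition, strongly regular graphs of Weisfeiler--Leman dimension $\Omega(\log n)$, which is the largest possible order for their parameters.
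\end{abstract}

\section{Introduction}

Quantum isomorphism is a relaxation of graph isomorphism that Atserias et al.\ \cite{AMRSSV} defined through a nonlocal game. By a theorem of Man\v{c}inska and Roberson \cite{MR}, two graphs are quantum isomorphic exactly when every planar graph has equally many homomorphisms to both. Non-isomorphic examples have been obtained from binary linear systems \cite{AMRSSV}, see also \cite{MRV}, and from Hadamard matrices \cite{CM,G}.

The first strongly regular examples are due to Schmidt \cite{S}. He proved that the orthogonality graph $G_{E_8}$ of the $120$ root lines of $E_8$ is quantum isomorphic to the complement of a rank $4$ graph of Brouwer, Ivanov and Klin \cite{BIK}, and he derived further pairs by switching. All of these have parameters $(120,63,30,36)$. We are not aware of an infinite family of strongly regular examples in the literature.

One may ask for more than planar graphs. Roberson \cite{R} conjectured that homomorphism counts from a proper minor-closed class never determine all graphs. For bounded treewidth this follows from the work of Cai, F\"urer and Immerman \cite{CFI} and Dvo\v{r}\'ak \cite{D}. Neuen and Seppelt \cite{NS} proved it for bounded genus, and more generally for vortex-free classes. A proof of the full conjecture has been announced, see the references in \cite{Ce}. These statements do not require the two graphs to be strongly regular. In the opposite direction, a large family of strongly regular graphs has Weisfeiler--Leman dimension at most $4$ \cite{CGGP}, so its members are determined by counts from graphs of treewidth at most $4$.

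This article works with strongly regular Cayley graphs of $\F_2^{2d}$ with parameters
\begin{align}\label{params}
\bigl(4^d,\ 2^{2d-1}-2^{d-1},\ 2^{2d-2}-2^{d-1},\ 2^{2d-2}-2^{d-1}\bigr).
\end{align}
We strengthen Schmidt's theorem in three ways.
\begin{itemize}
\item[(i)] \emph{The plane can be replaced by any surface.} For fixed $g$ and all large $d$, there are $2^{\Omega(d^3)}$ pairwise non-isomorphic such graphs with the same homomorphism counts from all graphs of Euler genus at most $g$ and from all graphs of treewidth at most $g$. For a pair of graphs one can take $g=\lfloor d/100\rfloor$ (Theorem \ref{thm:surface}). For treewidth this is optimal up to the constant (Corollary \ref{cor:WL}).
\item[(ii)] \emph{One quantum isomorphism class can be very large.} The class of the complement of the affine polar graph $VO^+_{2d}(2)$ contains at least $2^{2^d-O(d^3)}$ pairwise non-isomorphic such graphs (Theorem \ref{thm:planar}).
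\item[(iii)] \emph{The $E_8$ pair starts an infinite family.} For every $d\ge4$, the rank $3$ graph $NO^+_{2d}(2)$ is quantum isomorphic to a non-isomorphic strongly regular graph (Theorem \ref{thm:E8}). The case $d=4$ gives Schmidt's pair.
\end{itemize}

The graphs we use are Cayley graphs of Maiorana--McFarland bent functions \cite{McF,BC}, a special case of the constructions of Wallis \cite{W} and Fon-Der-Flaass \cite{FDF}. The closest earlier work on (ii) is that of Schmidt and Yamashita \cite{SY}, who determined the quantum automorphism group of $VO^+_{2d}(2)$ up to monoidal equivalence, and that of Chan and Martin \cite{CM}, who gave a criterion for quantum isomorphism of exactly triply regular association schemes. Together with the highly regular graphs in \cite{I,BIK}, that criterion suggests another route to pairs as in (ii). We do not use it, and give finite-dimensional quantum permutation matrices explicitly.

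Section \ref{secprelim} fixes notation and states the results we quote. In Section \ref{secfamilies}, we introduce the Cayley graphs, develop tools for telling them apart, and prove (ii) and (iii). In Section \ref{secsurfaces}, we switch the graphs along a binary code and prove (i).

\section{Preliminaries}\label{secprelim}

All graphs are finite and simple. We write $A_G$ for the adjacency matrix of $G$, $J$ for the all-ones matrix, and $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$. A graph on $n$ vertices is \emph{strongly regular} with parameters $(n,k,\lambda,\mu)$ if its adjacency matrix satisfies
\begin{align}\label{srg}
A^2=kI+\lambda A+\mu(J-I-A).
\end{align}

\begin{definition}[see \cite{LMR}]
A \emph{quantum permutation matrix} is a square matrix $u$ of projections in a nonzero unital $C^*$-algebra in which every row and column sums to $1$. Graphs $G$ and $G'$ are \emph{quantum isomorphic} if $A_Gu=uA_{G'}$ for some such $u$.
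\end{definition}

A quantum permutation matrix is unitary and commutes with $J$. By \eqref{srg}, quantum isomorphism therefore preserves strong regularity and the parameters.

\begin{theorem}[\cite{MR}]\label{thm:MR}
Graphs $G$ and $G'$ are quantum isomorphic if and only if $\hom(F,G)=\hom(F,G')$ for all planar $F$.
\end{theorem}

\begin{theorem}[\cite{CFI,D}]\label{thm:Dvorak}
For $k\geq1$, the following are equivalent: $\hom(F,G)=\hom(F,G')$ for all $F$ of treewidth at most $k$; the graphs $G$ and $G'$ satisfy the same first-order sentences with counting quantifiers in $k+1$ variables; the $k$-dimensional Weisfeiler--Leman algorithm does not distinguish $G$ and $G'$.
\end{theorem}

The \emph{Weisfeiler--Leman dimension} of $G$ is the least $k$ for which these conditions force $G'\cong G$.

The \emph{Euler genus} of a graph is the minimum of $2-\chi(\Sigma)$ over all closed connected surfaces $\Sigma$, orientable or not, in which it embeds. For a connected graph, the minimum is attained by an embedding all of whose faces are discs, see \cite{MT}.

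For a function $f\colon\F_2^d\to\F_2$, we put $\partial_af(y)=f(y+a)+f(y)$. The \emph{degree} of $f$ is the degree of the multilinear polynomial representing it. It is at most $r$ if and only if all $(r+1)$-fold derivatives of $f$ vanish.

A \emph{code} is a subspace $C\subseteq\F_2^T$ for a finite nonempty set $T$. We multiply words coordinatewise and write $C^{(j)}$ for the span of all products of $j$ words of $C$. The code is \emph{self-dual} if $C=C^\perp$. We need the following consequence of the Gilbert--Varshamov bound for such codes.

\begin{theorem}[\cite{MST}]\label{thm:MST}
For every sufficiently large multiple $t$ of $8$, there is a binary self-dual code of length $t$ and minimum distance at least $t/10$.
\end{theorem}

Finally, $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ are Pauli matrices.

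\section{Families of quantum isomorphic strongly regular graphs}\label{secfamilies}

From now on, let $d\geq4$ and $V=\F_2^d$, with standard basis $e_1,\dots,e_d$ and dot product $x\cdot y$. Let $\mathcal F$ be the space of all functions $f\colon V\to\F_2$ with $f(0)=0$.

\subsection{The Cayley graphs of Maiorana--McFarland functions}

\begin{definition}
Let $\pi$ be a permutation of $V$ with $\pi(0)=0$, and let $f\in\mathcal F$. The graph $G_{\pi,f}$ has vertex set $V\times V$, and $(x,y)$ is adjacent to $(x',y')$ if
\[
(x+x')\cdot\pi(y+y')+f(y+y')=1.
\]
We abbreviate $G_f=G_{\id,f}$.
\end{definition}

These are Cayley graphs of $\F_2^{2d}$, and $G_0$ is the complement of $VO^+_{2d}(2)$. The first lemma is well known \cite{McF,BC}.

\begin{lemma}
The graph $G_{\pi,f}$ is strongly regular with parameters \eqref{params}.
\end{lemma}

\begin{proof}
The matrix $H=J-2A$ has entries $(-1)^{(x+x')\cdot\pi(y+y')+f(y+y')}$. Summing over $x'$ first shows $HJ=2^dJ$. In the inner product of the rows $(x,y)$ and $(x',y')$, the sum over the columns $(a,b)$ with fixed $b$ vanishes unless $\pi(y+b)=\pi(y'+b)$, that is, unless $y=y'$. In that case the inner product is $2^d\sum_b(-1)^{(x+x')\cdot\pi(y+b)}=4^d\delta_{xx'}$. Hence $H^2=4^dI$ and $A^2=4^{d-1}I+(4^{d-1}-2^{d-1})J$.
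\end{proof}

We will compare $G_{\pi,f}$ with $G_{\pi,0}$ using the following two notions.

\begin{definition}
Let $N_\pi\subseteq\mathcal F$ be the subspace of those $f$ for which some map $h\colon V\to V$ satisfies
\begin{align}\label{system}
\bigl(h(y)+h(y')\bigr)\cdot\pi(y+y')=f(y+y')\qquad\text{for all }y,y'\in V.
\end{align}
For a graph $F$, a labelling $(y_a)_{a\in V(F)}$ by elements of $V$ and an edge $e=ab$, put $y_e=y_a+y_b$. The labelling is \emph{balanced} if $\sum_{e\ni a}\pi(y_e)=0$ for every vertex $a$.
\end{definition}

The next lemma is an analogue of Roberson's description of homomorphism counts into Cai--F\"urer--Immerman graphs \cite{R}.

\begin{lemma}\label{lem:hom}
Let $f\in\mathcal F$.
\begin{itemize}
\item[(i)] Let $\mathcal K$ be a class of graphs closed under subgraphs. Suppose that $\sum_{e\in E(F)}f(y_e)=0$ for every balanced labelling of every connected $F\in\mathcal K$. Then $\hom(F,G_{\pi,f})=\hom(F,G_{\pi,0})$ for all $F\in\mathcal K$.
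\item[(ii)] If $f\notin N_\pi$, then $G_{\pi,f}\not\cong G_{\pi,0}$.
\end{itemize}
\end{lemma}

\begin{proof}
For a graph $G$ with $H=J-2A_G$, consider the isomorphism invariant
\[
\zeta(F,G)=\sum_{\psi\colon V(F)\to V(G)}\ \prod_{ab\in E(F)}H_{\psi(a)\psi(b)}.
\]
For $G=G_{\pi,f}$, write $\psi(a)=(x_a,y_a)$. The exponent of $-1$ in the product is $\sum_ax_a\cdot\sum_{e\ni a}\pi(y_e)+\sum_ef(y_e)$. Summing over the $x_a$ gives
\begin{align}\label{zeta}
\zeta(F,G_{\pi,f})=2^{d|V(F)|}\sum_{y\text{ balanced}}(-1)^{\sum_ef(y_e)}.
\end{align}
The hypothesis of (i), applied to each component, shows that \eqref{zeta} equals $\zeta(F,G_{\pi,0})$ for all $F\in\mathcal K$. Expanding $A_G=\frac12(J-H)$ writes $\hom(F,G)$ as a linear combination of the $\zeta(F',G)$, where $F'$ runs over the spanning subgraphs of $F$ and the coefficients do not depend on $G$. This proves (i).

For (ii), view \eqref{system} as a linear system in the coordinates of the vectors $h(y)$, with one equation for each two-element subset of $V$. If it has no solution, then the equations indexed by some set $E$ add up to $0=1$. This says that the identity labelling of the graph $F=(V,E)$ is balanced and has $\sum_ef(y_e)=1$. By \eqref{zeta}, we get $\zeta(F,G_{\pi,f})<\zeta(F,G_{\pi,0})$.
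\end{proof}

To count isomorphism classes, we need a quantitative counterpart of part (ii).

\begin{lemma}\label{lem:count}
Let $\mathcal E\subseteq\mathcal F$ be a subspace. The graphs $G_{\pi,f}$ with $f\in\mathcal E$ fall into at least $2^{\dim\mathcal E-\dim(\mathcal E\cap N_\pi)-2d^2}$ isomorphism classes.
\end{lemma}

\begin{proof}
Fix a graph $G$ and a vertex $p$ of $G$. For each $f$ with $G\cong G_{\pi,f}$, use vertex-transitivity to choose an isomorphism $\alpha_f\colon G\to G_{\pi,f}$ with $\alpha_f(p)=(0,0)$. Record the preimages of $(e_1,0),\dots,(e_d,0)$. There are at most $2^{2d^2}$ possible records, so it suffices to show that $f+f'\in N_\pi$ whenever $f$ and $f'$ have the same record.

In this case $\alpha=\alpha_{f'}\alpha_f^{-1}$ fixes $(0,0)$ and all $(e_i,0)$. In both graphs, $(x,y)$ is adjacent to exactly one of $(0,0)$ and $(e_i,0)$ if and only if $\pi(y)_i=1$. Thus $\alpha$ preserves second coordinates, and we can write $\alpha(0,y)=(h(y),y)$. As $\alpha$ preserves adjacency and non-adjacency, $h$ solves \eqref{system} for $f+f'$.
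\end{proof}

We will bound $N_\pi$ by the following identity. For any $h\colon V\to V$ and any $y_1,\dots,y_4,z\in V$ with $y_1+y_2+y_3+y_4=0$, expanding the products gives
\begin{align}\label{four}
\sum_{i=1}^4\bigl(h(y_i)+h(z)\bigr)\cdot(y_i+z)=\sum_{i=1}^4h(y_i)\cdot y_i+\Bigl(\sum_{i=1}^4h(y_i)\Bigr)\cdot z.
\end{align}

\begin{lemma}\label{lem:cubic}
Every $f\in N_{\id}$ has degree at most $3$.
\end{lemma}

\begin{proof}
Apply \eqref{four} to a solution $h$ of \eqref{system} and the points $0,a,b,a+b$. The left side is $\partial_a\partial_bf(z)$ and the right side is affine in $z$. So all fourth derivatives of $f$ vanish.
\end{proof}

\subsection[The quantum isomorphisms]{The quantum isomorphisms between the graphs $G_f$}

As in \cite{AMRSSV}, we obtain quantum isomorphisms by solving a linear system, here \eqref{system} with $\pi=\id$, in operators. An \emph{operator solution} for $f\in\mathcal F$ is a family $(\rho_y)_{y\in V}$ of unitary representations of the group $V$ on one nonzero finite-dimensional Hilbert space such that
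\begin{align}\label{opsol}
\rho_{y+z}(z)=(-1)^{f(z)}\rho_y(z)\qquad\text{for all }y,z\in V.
\end{align}

\begin{lemma}\label{lem:u}
Let $(\rho_y)$ be an operator solution for $f$, and put $P_y(a)=2^{-d}\sum_z(-1)^{a\cdot z}\rho_y(z)$. Then
\[
u_{(x,y),(x',y')}=\delta_{yy'}P_y(x+x')
\]
defines a quantum permutation matrix with $A_{G_0}u=uA_{G_f}$.
\end{lemma}

\begin{proof}
The $P_y(a)$ are the projections onto the isotypic components of $\rho_y$, and $\sum_a(-1)^{a\cdot z}P_y(a)=\rho_y(z)$. Taking $z=0$ shows that $u$ is a quantum permutation matrix. Let $H_f=J-2A_{G_f}$. With $z=y+y'$, we compute
\begin{align*}
(H_0u)_{(x,y),(x',y')}&=\sum_a(-1)^{(x+a)\cdot z}P_{y'}(a+x')=(-1)^{(x+x')\cdot z}\rho_{y'}(z),\\
(uH_f)_{(x,y),(x',y')}&=\sum_aP_y(x+a)(-1)^{(a+x')\cdot z+f(z)}=(-1)^{(x+x')\cdot z+f(z)}\rho_y(z).
\end{align*}
These agree by \eqref{opsol}. Since $u$ commutes with $J$, the claim follows.
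\end{proof}

It turns out that every $f$ has an operator solution. The idea of taking the $\rho_y$ to be conjugates of one representation was suggested by Sidki's weak commutativity groups \cite{Si}.

\begin{theorem}\label{thm:planar}
The strongly regular graphs $G_f$, $f\in\mathcal F$, are pairwise quantum isomorphic. We have $G_f\not\cong G_0$ if $\deg f\geq4$, and the number of isomorphism classes among the $G_f$ is at least
\[
2^{\,2^d-\sum_{i=0}^3\binom di-2d^2}.
\]
\end{theorem}

\begin{proof}
Order $V$ linearly. On $(\C^2)^{\otimes V}$, define
\[
\gamma_y=X_y\prod_{y'<y}Z_{y'}^{f(y+y')},
\]
where a subscript indicates the tensor leg. These are self-adjoint unitaries with $\gamma_y\gamma_{y'}=(-1)^{f(y+y')}\gamma_{y'}\gamma_y$. On $\C^V\otimes(\C^2)^{\otimes V}$, with matrix units $E_{ss'}$ in the first factor, put
\[
R_y=\sum_{s\in V}E_{ss}\otimes\gamma_{s+y},\qquad\tau_z=\sum_{s\in V}E_{s+z,s}\otimes1.
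\]
The $R_y$ are self-adjoint unitaries with the same commutation relations as the $\gamma_y$, and $\tau_zR_y=R_{y+z}\tau_z$. For each $y$,
\[
\rho_y(z)=R_y\tau_zR_y=R_yR_{y+z}\tau_z
\]
is a conjugate of the unitary representation $\tau$. Moreover, $\rho_{y+z}(z)=R_{y+z}R_y\tau_z=(-1)^{f(z)}\rho_y(z)$. By Lemma \ref{lem:u}, every $G_f$ is quantum isomorphic to $G_0$. Quantum isomorphism is an equivalence relation by Theorem \ref{thm:MR}. The remaining claims follow from Lemmas \ref{lem:hom}(ii), \ref{lem:count} and \ref{lem:cubic}.
\end{proof}

\subsection[The E8 family]{An infinite family containing the $E_8$ pair}

Let $L_f$ be the subgraph of $G_f$ induced on the neighbors of $o=(0,0)$. Its vertices are the pairs $(x,y)$ with $x\cdot y=1+f(y)$, which forces $y\neq0$. The complement of $L_0$ is the orthogonality graph $NO^+_{2d}(2)$ on the nonsingular vectors of the quadratic form $x\cdot y$. It is strongly regular with parameters
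\begin{align}\label{params2}
\bigl(2^{2d-1}-2^{d-1},\ 2^{2d-2}-1,\ 2^{2d-3}-2,\ 2^{2d-3}+2^{d-2}\bigr),
\end{align}
and for $d=4$ it is isomorphic to $G_{E_8}$, see \cite[Sections 3.1 and 10.39]{BVM}. To pass from $G_f$ to $L_f$, we need a quantum isomorphism that fixes $o$. As in \cite{S}, it comes from Pauli matrices with three tensor legs.

\begin{lemma}\label{lem:quartic}
Every $f\in\mathcal F$ of degree at most $4$ has an operator solution in which $\rho_0$ is the trivial representation.
\end{lemma}

\begin{proof}
The tensor product of solutions for $f$ and $f'$ is a solution for $f+f'$. If $\Lambda\colon V\to\F_2^4$ is linear and $(\rho_y)$ is a solution for a function $f$ on $\F_2^4$, then $\rho_{\Lambda y}(\Lambda z)$ is a solution for $f\circ\Lambda$. Both operations keep $\rho_0$ trivial. Each nonconstant monomial of degree at most $4$ is a product of four coordinates, with repetitions allowed. So it suffices to treat $d=4$ and $f(z)=z_1z_2z_3z_4$.

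With $p_{ij}=y_iz_j+y_jz_i$, put
\begin{align*}
M_y(z)&=X^{p_{12}}Z^{p_{34}}\otimes X^{p_{13}}Z^{p_{24}}\otimes X^{p_{14}}Z^{p_{23}},\\
q_y(z)&=y_1(y_2z_3z_4+y_3z_2z_4+y_4z_2z_3).
\end{align*}
Using $y_2p_{34}+y_3p_{24}+y_4p_{23}=0$, we get $M_y(z)M_y(z')=(-1)^\beta M_y(z+z')$ with
\[
\beta=y_1(z_2'p_{34}+z_3'p_{24}+z_4'p_{23})=q_y(z+z')+q_y(z)+q_y(z').
\]
Let $s_j(y,z)$ be the coefficient of $\xi^j$ in $\prod_{i=1}^4(y_i+\xi z_i)$. Since $s_1$ is linear in $z$,
\[
\rho_y(z)=(-1)^{q_y(z)+s_1(y,z)}M_y(z)
\]
is a unitary representation for each $y$, and it is trivial for $y=0$. Finally,
\begin{align*}
M_{y+z}(z)&=M_y(z),\\
q_{y+z}(z)&=q_y(z)+s_3(y,z)+z_1z_2z_3z_4,\\
s_1(y+z,z)&=s_1(y,z)+s_3(y,z).
\end{align*}
Together these give \eqref{opsol}.
\end{proof}

\begin{theorem}\label{thm:E8}
Let $d\geq4$ and let $f\in\mathcal F$ have degree at most $4$. Then $\overline{L_f}$ is strongly regular with parameters \eqref{params2} and quantum isomorphic to $NO^+_{2d}(2)$. It is not isomorphic to $NO^+_{2d}(2)$ if $\deg f=4$. As $f$ varies, we obtain at least $2^{\binom d4-4d^2}$ isomorphism classes.
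\end{theorem}

\begin{proof}
Let $u$ be the matrix given by Lemmas \ref{lem:quartic} and \ref{lem:u}. Then $u_{oo}=1$, so all other entries in row $o$ and column $o$ vanish. The entries $(o,q)$ and $(p,o)$ of $A_{G_0}u=uA_{G_f}$ now read
\[
\sum_{p\in V(L_0)}u_{pq}=(A_{G_f})_{oq},\qquad(A_{G_0})_{po}=\sum_{q\in V(L_f)}u_{pq}.
\]
Hence $u_{pq}=0$ if exactly one of $p\in V(L_0)$ and $q\in V(L_f)$ holds. The submatrix of $u$ on $V(L_0)\times V(L_f)$ is therefore a quantum permutation matrix intertwining $A_{L_0}$ and $A_{L_f}$. It also intertwines the adjacency matrices of the complements, which proves the first claim.

In $L_0$, two vertices are adjacent if and only if they are not orthogonal. So for adjacent $p,q$ there is a vertex $r$, namely $p+q$, such that every vertex is adjacent to an even number of $p,q,r$. Suppose that $L_f$ has this property too, and let $a,b\in V$ be linearly independent. Since $a$ and $a+b$ are independent, any vertex of $L_f$ with second coordinate $b$ has a neighbor in $L_f$ with second coordinate $a$. Complete such a pair to a triple $(x^{(i)},y^{(i)})$, $i=1,2,3$, as above, with $y^{(1)}=a$ and $y^{(2)}=b$. Using the equations that define the vertices, the parity condition at a vertex $(x,y)$ becomes
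\[
x\cdot\sum_iy^{(i)}+y\cdot\sum_ix^{(i)}+f(y)+\sum_i\bigl(f(y^{(i)})+f(y+y^{(i)})\bigr)=0.
\]
If $\sum_iy^{(i)}\neq0$, then fixing $y\notin\{0,\sum_iy^{(i)}\}$ and varying $x$ gives a contradiction. Thus $y^{(3)}=a+b$, and
\[
\partial_a\partial_bf(y)=y\cdot\sum_ix^{(i)}+\partial_a\partial_bf(0)
\]
for all $y\neq0$, and trivially for $y=0$. For dependent $a,b$ we have $\partial_a\partial_bf=0$. So all second derivatives of $f$ are affine, and $\deg f\leq3$. This proves the second claim.

For the count, we adapt the proof of Lemma \ref{lem:count}. For each $f$ and $i$, choose two vertices $(x,e_j)$ and $(x+e_i,e_j)$ of $L_f$ with $j\neq i$. A vertex with second coordinate $y$ is adjacent to exactly one of them if and only if $y_i=1$. For a fixed graph $G$ and each $f$ with $G\cong L_f$, record the preimages of these $2d$ vertices under an isomorphism. There are at most $2^{4d^2}$ records. If $f$ and $f'$ have the same record, then some isomorphism $L_f\to L_{f'}$ preserves second coordinates. For each $y\neq0$, pick a vertex $(x,y)$ of $L_f$ and write its image as $(x+h(y),y)$. Put $h(0)=0$. Then $h$ solves \eqref{system} for $\pi=\id$ and $f+f'$: for $y,y'\neq0$ because the map is an isomorphism, and otherwise by the equations defining the vertices. By Lemma \ref{lem:cubic}, $f$ and $f'$ have the same terms of degree $4$, and the bound follows.
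\end{proof}

\begin{remark}
Let $d=4$ and let $f$ be the indicator function of $V\setminus\{0\}$, which has degree $4$. The vertices of $L_f$ are the $(x,y)$ with $y\neq0$ and $x\cdot y=0$. Two of them are adjacent if $y\neq y'$ and $x\cdot y'=x'\cdot y$. Assign to $(x,y)$ the set of alternating $4\times4$ matrices $B$ with $By=x$. These sets are the $120$ cosets of the $15$ totally singular $3$-spaces in one family for the Pfaffian, and two different cosets meet exactly when the vertices are adjacent. This is the description of the rank $4$ graph in \cite[Section 3.2]{S}. So Theorem \ref{thm:E8} contains the main theorem of \cite{S}.
\end{remark}

\section{Switching along a code and graphs on surfaces}\label{secsurfaces}

The graphs $G_f$ are not suited to other surfaces. For example, the labels $0,e_1,\dots,e_4,e_1+\dots+e_4$ form a balanced labelling of $K_6$. By \eqref{zeta}, some subgraph of $K_6$ then distinguishes $G_0$ from $G_f$ for $f(z)=z_1z_2z_3z_4$. We therefore let $\pi$ switch a few pairs of points and take $f$ supported on them.

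\begin{definition}\label{def:switch}
Let $C\subseteq\F_2^T$ be a code of dimension $m$ and length $t$ with a generator matrix whose columns are distinct and nonzero. We identify $T$ with this set of columns in $W=\F_2^m$, and $C$ with the space of linear forms on $W$, restricted to $T$. Assume $d\geq2m$ and $2^d>16t$. Write $V=W\oplus W\oplus\F_2^{d-2m}$, and for $w\in W$ put
\[
w'=(w,0,0),\qquad w''=(0,w,0).
\]
Let $\pi$ interchange $w'$ and $w''$ for every $w\in T$ and fix all other points. For $c\in\F_2^T$, let $f_c(w')=f_c(w'')=c(w)$ for $w\in T$, and let $f_c$ vanish elsewhere.
\end{definition}

We keep this notation for the next three lemmas. The first one will show that the graphs are non-isomorphic.

\begin{lemma}\label{lem:quadratic}
If $f_c\in N_\pi$, then $c\in C^{(2)}$.
\end{lemma}

\begin{proof}
Let $h$ solve \eqref{system} for $f_c$. Then $(h(y)+h(z))\cdot(y+z)=0$ unless $y+z$ is one of the $2t$ points moved by $\pi$. So for any $y_1,\dots,y_4$ with sum $0$, the affine function of $z$ in \eqref{four} is nonzero at no more than $8t<2^{d-1}$ points. It must vanish identically, and hence $\sum_ih(y_i)=0$. This means that $h=h(0)+\Lambda$ for a linear map $\Lambda$. Now \eqref{system} for the pair $w',0$ gives $c(w)=\Lambda(w')\cdot w''$ for $w\in T$. The right side is a sum of products of two linear forms in $w$.
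\end{proof}

Fix a balanced labelling of a graph $F$. For $E'\subseteq E(F)$, let $O(E')$ be the set of those $w\in T$ for which an odd number of edges $e\in E'$ have $y_e\in\{w',w''\}$. Writing $O=O(E(F))$, we have
\begin{align}\label{oddset}
\sum_{e\in E(F)}f_c(y_e)=\sum_{w\in O}c(w).
\end{align}
In view of Lemma \ref{lem:hom}(i), we look for conditions under which this sum vanishes. Part (ii) of the next lemma is a width argument in the spirit of \cite{CFI,BW}.

\begin{lemma}\label{lem:tw}
\begin{itemize}
\item[(i)] The sum \eqref{oddset} vanishes for all $c\in C^{(2)}$.
\item[(ii)] Suppose that $F$ has treewidth at most $k$ and that every set of at most $2k+2$ elements of $T$ is linearly independent. Then \eqref{oddset} vanishes for all $c\in\F_2^T$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b(E')$ be the number of vertices incident both with an edge in $E'$ and with an edge outside $E'$. Consider the $d\times d$ matrix
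\[
M=\sum_{e\in E'}y_e\,\pi(y_e)^{\top}=\sum_{a\in V(F)}y_a\Bigl(\sum_{e\in E',\,e\ni a}\pi(y_e)\Bigr)^{\top}.
\]
Since the labelling is balanced, only the vertices counted by $b(E')$ contribute to the last sum. So $M$ has rank at most $b(E')$. Edges with $\pi(y_e)=y_e$ contribute symmetric matrices to $M$. Hence
\begin{align}\label{rank}
M+M^{\top}=\sum_{w\in O(E')}\bigl(w'(w'')^{\top}+w''(w')^{\top}\bigr)\quad\text{has rank at most }2b(E').
\end{align}
For $E'=E(F)$ we have $b(E')=0$, so $\sum_{w\in O}ww^{\top}=0$. This is (i).

If $O(E')$ is linearly independent, the matrix in \eqref{rank} has rank $2|O(E')|$. Under the hypothesis of (ii), we therefore have
\begin{align}\label{gap}
|O(E')|\leq2k+2\quad\Longrightarrow\quad|O(E')|\leq b(E').
\end{align}
Root a tree decomposition of width at most $k$, and assign each edge to one bag containing its ends. Working upwards, unite at each node, one at a time, the edge sets obtained at its children and the edges assigned to it. For every set $E'$ formed at a node, the vertices counted by $b(E')$ lie in the bag of that node, so $b(E')\leq k+1$.

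We claim that all these sets satisfy $|O(E')|\leq k+1$. This is clear for sets of at most one edge. If it holds for two disjoint sets, then their union $E'$ has $|O(E')|\leq2k+2$, and \eqref{gap} gives the claim for $E'$. The last set formed is $E(F)$. One more use of \eqref{gap} gives $O=\emptyset$.
\end{proof}

We now come to the main step. The values $\pi(y_e)$ form a flow. On a surface of Euler genus $g$, such a flow comes from a labelling of the faces, up to an error in a subspace of dimension at most $g$.

\begin{lemma}\label{lem:genus}
Let $F$ be connected and of Euler genus at most $g$. For every balanced labelling of $F$, there is a subcode $D\subseteq C$ of codimension at most $2g$ such that \eqref{oddset} vanishes for all $c\in D^{(3)}$.
\end{lemma}

\begin{proof}
Embed $F$ in a surface $\Sigma$ with $2-\chi(\Sigma)\leq g$ so that all faces are discs, and let $\Phi$ be the set of faces. The cycle space of $F$ over $\F_2$ has dimension $|E(F)|-|V(F)|+1$. The face boundaries span a subspace of dimension $|\Phi|-1$, because the dual graph is connected. By Euler's formula, this subspace has codimension at most $g$.

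As the labelling is balanced, each coordinate of the map $e\mapsto\pi(y_e)$ lies in the cycle space. Expand each coordinate in the face boundaries and a fixed basis of a complement. We obtain vectors $z_R\in V$ for $R\in\Phi$ and a subspace $U\subseteq V$ of dimension at most $g$ such that
\begin{align}\label{faces}
\pi(y_e)\in z_R+z_{R'}+U
\end{align}
whenever $R$ and $R'$ are the faces on the two sides of $e$. Here $R=R'$ is allowed.

Let $D$ consist of the linear forms on $W$ that vanish on the projections of $U$ to both summands $W$ of $V$. Its codimension is at most $2g$. By linearity, it suffices to treat $c=\ell_1\ell_2\ell_3$ with $\ell_i\in D$. Define $\varphi\colon V\to\F_2$ by
\[
\varphi(p,q,r)=\ell_1(q)\ell_2(p)\ell_3(p)+\ell_1(p)\ell_2(q)\ell_3(p)+\ell_1(p)\ell_2(p)\ell_3(q).
\]
This function is constant on the cosets of $U$. Writing $p_i=\ell_i(p)$ and $w_i=\ell_i(w)$, we have
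\[
\partial_{w''}\varphi=w_1p_2p_3+p_1w_2p_3+p_1p_2w_3.
\]
When we apply $\partial_{w'}$, each term $w_iw_jp_k$ appears twice and $w_1w_2w_3$ appears three times. So $\partial_{w'}\partial_{w''}\varphi$ is the constant $w_1w_2w_3$. Since also $\partial_y\partial_y\varphi=0$ for all $y$, we get
\begin{align}\label{constant}
\partial_y\partial_{\pi(y)}\varphi(z)=f_c(y)\qquad\text{for all }y,z\in V.
\end{align}
Let $e=ab$ be an edge with faces $R,R'$. Evaluating \eqref{constant} at $y=y_e$ and $z=y_a+z_R$, and using \eqref{faces}, gives
\[
f_c(y_e)=\bigl[\varphi(y_a+z_R)+\varphi(y_b+z_R)\bigr]+\bigl[\varphi(y_a+z_{R'})+\varphi(y_b+z_{R'})\bigr].
\]
Sum this over all edges and group the brackets by faces. The face $R$ contributes $\varphi(y_a+z_R)+\varphi(y_b+z_R)$ for each step $ab$ of its boundary walk. This walk is closed, so the contributions of $R$ add up to $0$.
\end{proof}

The two lemmas tell us which codes to look for.

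\begin{definition}
A code $C\subseteq\F_2^T$ is \emph{$g$-robust} if
\begin{itemize}
\item[(i)] every set of at most $2g+2$ columns of a generator matrix is linearly independent,
\item[(ii)] $C^{(2)}+D^{(3)}=\F_2^T$ for every subcode $D\subseteq C$ of codimension at most $2g$.
\end{itemize}
\end{definition}

By (i), the columns are distinct and nonzero. We give two kinds of robust codes. For the first, $C^{(2)}$ has large codimension. For the second, the length can be linear in $g$.

\begin{lemma}\label{lem:RM}
Let $s=3g+1$ and $r\geq3s$. Let $T$ be the set of vectors of weight at most $3s$ in $\F_2^r$, and let $C$ consist of the restrictions to $T$ of the polynomials of degree at most $s$. Then $C$ is $g$-robust, and
\[
\dim C=\sum_{i\leq s}\binom ri,\qquad\dim C^{(2)}=\sum_{i\leq2s}\binom ri,\qquad|T|=\sum_{i\leq3s}\binom ri.
\]
\end{lemma}

\begin{proof}
The monomials $z^S=\prod_{i\in S}z_i$ with $|S|\leq3s$ form a basis of $\F_2^T$, since their evaluation matrix is unitriangular with respect to inclusion. Those with $|S|\leq s$ span $C$, and those with $|S|\leq2s$ span $C^{(2)}$. This gives the dimensions.

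Among at most $s+1$ points of $T$, each can be separated from all the others by a product of at most $s$ factors $z_i$ or $1+z_i$. So the corresponding columns are independent. As $s+1\geq2g+2$, condition (i) holds.

For (ii), order monomials first by degree and then lexicographically. All but at most $2g$ of the monomials $z^S$ with $|S|\leq s$ are leading monomials of words in $D$. Call the exceptional sets $S$ \emph{missing}. Now let $2s<|S|\leq3s$. Arrange $S$ on a circle and cut it into three arcs of lengths $s$, $s$ and $|S|-2s$. Rotating the cuts gives $|S|>6g$ ordered partitions, and each missing set is a part of at most three of them. So there is a partition $S=S_1\cup S_2\cup S_3$ with no missing part.

Choose words of $D$ with leading monomials $z^{S_1},z^{S_2},z^{S_3}$. Their product has leading monomial $z^S$, because the reductions $z_i^2=z_i$ only lower degrees. Thus every basis monomial is the leading monomial of an element of $C^{(2)}+D^{(3)}$, which proves (ii).
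\end{proof}

\begin{lemma}\label{lem:selfdual}
Let $C$ be a shortest binary self-dual code of minimum distance at least $8g+3$. Then $C$ is $g$-robust, and $C^{(2)}$ is the space of words of even weight.
\end{lemma}

\begin{proof}
Dependencies between columns are words of $C^\perp=C$, so condition (i) holds.

A word $a$ is orthogonal to $C^{(2)}$ if and only if $aC\subseteq C^\perp=C$. In that case $C=aC\oplus(\mathbf 1+a)C$. The two summands are self-orthogonal on the supports of $a$ and $\mathbf 1+a$, and counting dimensions shows that they are self-dual there. Since $C$ is shortest, $a\in\{0,\mathbf 1\}$. So $C^{(2)}=\mathbf 1^\perp$.

It remains to find a word of odd weight in $D^{(3)}$ when $D$ has codimension at most $2g$. The Singleton bound gives $\dim C\geq8g+2$, so $D\neq0$. Let $a$ be a nonzero word of least weight in $D$, and let $S$ be its support. The only words of $D$ supported in $S$ are $0$ and $a$. Hence the words of $C$ supported in $S$ form a space of dimension at most $2g+1$. By self-duality, this space is the dual of the restriction $C|_S$. Therefore
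\[
\dim D|_S\geq\dim C|_S-2g\geq|S|-4g-1>|S|/2,
\]
where we used $|S|\geq8g+3$. So $D|_S$ is not self-orthogonal. This means that $abb'$ has odd weight for some $b,b'\in D$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:surface}
Let $\mathcal K_g$ be the class of graphs that have Euler genus at most $g$ or treewidth at most $g$.
\begin{itemize}
\item[(i)] For every $g\geq0$ there is $\varepsilon_g>0$ such that, for all sufficiently large $d$, there are at least $2^{\varepsilon_gd^3}$ pairwise non-isomorphic strongly regular Cayley graphs with parameters \eqref{params} and the same homomorphism counts from all graphs in $\mathcal K_g$.
\item[(ii)] For all sufficiently large $d$, there are two non-isomorphic strongly regular Cayley graphs with parameters \eqref{params} and the same homomorphism counts from all graphs in $\mathcal K_{\lfloor d/100\rfloor}$.
\end{itemize}
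In both cases, the graphs are pairwise quantum isomorphic.
\end{theorem}

\begin{proof}
Apply Definition \ref{def:switch} to a $g$-robust code $C$. For every balanced labelling of a connected graph in $\mathcal K_g$, the sum \eqref{oddset} vanishes for all $c\in\F_2^T$. For small treewidth this is Lemma \ref{lem:tw}(ii). For small genus it follows from Lemmas \ref{lem:tw}(i) and \ref{lem:genus}, since $C^{(2)}+D^{(3)}=\F_2^T$. By Lemma \ref{lem:hom}(i), all the graphs $G_{\pi,f_c}$ have the same homomorphism counts from $\mathcal K_g$. By Theorem \ref{thm:MR}, they are quantum isomorphic.

For (i), take the code of Lemma \ref{lem:RM}, with $r$ maximal subject to $2\dim C\leq d$. For fixed $g$ and $d\to\infty$, we have $|T|=\Theta(d^3)$ and $\dim C^{(2)}=O(d^2)$. In particular, $2^d>16|T|$ for large $d$. By Lemmas \ref{lem:count} and \ref{lem:quadratic}, the graphs $G_{\pi,f_c}$ fall into at least $2^{|T|-\dim C^{(2)}-2d^2}$ isomorphism classes.

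For (ii), let $g=\lfloor d/100\rfloor$. For large $d$, Theorem \ref{thm:MST} gives a self-dual code of length $8\lfloor d/8\rfloor$ and minimum distance at least $(d-7)/10\geq8g+3$. The code $C$ of Lemma \ref{lem:selfdual} thus has $2\dim C=|T|\leq d$, and $2^d>16|T|$. Let $c$ have odd weight. Then $f_c\notin N_\pi$ by Lemma \ref{lem:quadratic}, and $G_{\pi,f_c}\not\cong G_{\pi,0}$ by Lemma \ref{lem:hom}(ii).
\end{proof}

The linear growth in part (ii) cannot be improved for treewidth. The upper bound below is Babai's argument \cite{B}.

\begin{cor}\label{cor:WL}
For large $d$, the largest Weisfeiler--Leman dimension of a strongly regular graph with parameters \eqref{params} lies between $d/100$ and $4d+1$. In particular, strongly regular graphs have unbounded Weisfeiler--Leman dimension.
\end{cor}

\begin{proof}
The lower bound follows from Theorems \ref{thm:surface}(ii) and \ref{thm:Dvorak}. Let $G$ have parameters \eqref{params} and put $n=4^d$. For any two distinct vertices, exactly $n/2$ vertices are adjacent to just one of them. So $4d$ independent uniformly random vertices fail to separate a given pair with probability $n^{-2}$. Hence there is a list of $4d$ vertices such that every vertex is determined by its adjacencies to the list. A sentence in $4d+2$ variables can state that such a list exists, which adjacency patterns occur, and which pairs of patterns are adjacent. This sentence determines $G$, and Theorem \ref{thm:Dvorak} gives the upper bound.
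\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] We do not know whether Theorem \ref{thm:surface} extends to every proper minor-closed class. Our proof does not cover graphs obtained from planar graphs by adding a bounded number of vertices. We also do not know whether the bound in Theorem \ref{thm:surface}(ii) has the right order for genus alone.
\item[(ii)] We leave open whether a quantum isomorphism class of strongly regular graphs on $n$ vertices can be much larger than $2^{\sqrt n}$, and whether there is a non-isomorphic pair on fewer than $120$ vertices.
\end{itemize}
\end{remark}

\end{document}
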